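\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ld}{\backslash}
\newcommand{\ML}{\mathrm{M}_{L}}
\newcommand{\MR}{\mathrm{M}_{R}}
\newcommand{\PL}{\mathrm{P}_{L}}
\newcommand{\PR}{\mathrm{P}_{R}}
\newcommand{\JL}{\mathrm{J}_{L}}
\newcommand{\JR}{\mathrm{J}_{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lattice-ordered pregroups are distributive:\\
local units and the distributive law in residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
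The lattice of a lattice-ordered group is always distributive. It has been an open problem whether this remains true for lattice-ordered pregroups, where the inverse is weakened to a left and a right adjoint. We prove that it does. Our tool is Jenei's local unit function, and it gives more: every residuated lattice in which both divisions turn meets in the denominator into joins is distributive. In fact we determine exactly which sets of distribution laws for the product and the two divisions force the lattice to be distributive. As corollaries, every lattice-ordered pregroup is an algebra of maps on a chain, the equational theory of lattice-ordered pregroups is decidable and coNP-complete, and the identity $(x\wedge y)\to z=(x\to z)\vee(y\to z)$ alone axiomatizes the semilinear commutative residuated lattices.
\end{abstract}

\section{Introduction}

One of the first theorems on lattice-ordered groups is that their lattices are distributive \cite{Birkhoff}. The usual proof cancels a common factor. Lambek's pregroups \cite{Lambek}, introduced for the purposes of mathematical linguistics, keep a left and a right adjoint in place of the inverse, and so lose cancellation. Must a lattice-ordered pregroup still be distributive?

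Galatos and Jipsen \cite{GJ} proved that the answer is yes for periodic lattice-ordered pregroups. Galatos, Jipsen, Kinyon and P\v{r}enosil \cite{GJKP} proved that all lattice-ordered pregroups are semidistributive, which excludes the diamond as a sublattice but not the pentagon. This is the strongest general result known to us. In the absence of an answer, the representation theorem of Galatos and Hor\v{c}\'{\i}k \cite{GH} and the generation and decidability theorems of Galatos and Gallardo \cite{GG} were proved with distributivity as a hypothesis. In this paper the question is answered in the affirmative (Theorem~\ref{pregroups}), so that hypothesis can be deleted.

The question is a special case of one about residuated lattices, the algebras of substructural logics \cite{GJKO}. The product and the two divisions have six argument places in all. In each place residuation provides a distribution law for one of the two lattice operations. The law for the other lattice operation holds in chains and in lattice-ordered pregroups, but not in general. Ward and Dilworth \cite{WD} found that, if the product is commutative and the unit is the top element, the extra laws for division force the lattice to be distributive. Hart, Rafter and Tsinakis \cite{HRT} and Blount and Tsinakis \cite{BT} removed these two restrictions, but assumed an instance of distributivity, namely $1\wedge(x\vee y)=(1\wedge x)\vee(1\wedge y)$. We make no such assumption, and decide for each of the $64$ sets of extra laws whether it entails distributivity (Theorem~\ref{main}).

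The idea comes from Jenei's generalization of Hahn's embedding theorem \cite{Jenei}. There the lack of an inverse of $x$ is measured by the greatest element which stabilizes $x$, its local unit $\tau(x)$. The elements with large local units form an algebra with a new unit, and this allows an induction on the positive idempotents. Jenei's algebras are commutative and linearly ordered. Ours are neither, and we use local units as the substitute for cancellation.

\begin{definition}\label{RL}
A \emph{residuated lattice} is an algebra $\mathbf A=(A,\wedge,\vee,\cdot,\ld,/,1)$, where $(A,\wedge,\vee)$ is a lattice, $(A,\cdot,1)$ is a monoid, and
\[
xy\le z\iff y\le x\ld z\iff x\le z/y .
\]
Products bind more strongly than divisions, and divisions more strongly than $\wedge$ and $\vee$. We freely use the standard consequences of the definition: the product preserves joins in each argument, and
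\[
z\ld(x\wedge y)=z\ld x\wedge z\ld y,\qquad (x\vee y)\ld z=x\ld z\wedge y\ld z,\qquad y\ld(x\ld z)=(xy)\ld z .
\]
An element $x$ is \emph{positive} if $x\ge1$, and $\mathbf A$ is \emph{distributive} if its lattice is. The six \emph{distribution laws} are
\[
\begin{array}{ll@{\qquad}ll}
(\ML)& z(x\wedge y)=zx\wedge zy, & (\MR)& (x\wedge y)z=xz\wedge yz,\\[2pt]
(\PL)& (x\wedge y)\ld z=x\ld z\vee y\ld z, & (\PR)& z/(x\wedge y)=z/x\vee z/y,\\[2pt]
(\JL)& z\ld(x\vee y)=z\ld x\vee z\ld y, & (\JR)& (x\vee y)/z=x/z\vee y/z .
\end{array}
\]
Reversing the product interchanges the two divisions and the subscripts $L$ and $R$. Hence every result has a \emph{mirror image}.
\end{definition}

\begin{definition}\label{LP}
A \emph{lattice-ordered pregroup}, or \emph{$\ell$-pregroup}, is a lattice with an order-preserving monoid operation and two unary operations $^\ell$ and $^r$ such that
\[
x^\ell x\le 1\le xx^\ell\qquad\text{and}\qquad xx^r\le1\le x^rx .
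\]
\end{definition}

Lattice-ordered groups are the $\ell$-pregroups in which $x^\ell=x^r$. The basic example of another kind is $\mathbf F(\mathbb Z)$. It consists of the finite-to-one order-preserving maps $\mathbb Z\to\mathbb Z$, with composition, the pointwise order, and
\begin{equation}\label{adjoints}
f^\ell(p)=\min\{q: p\le f(q)\},\qquad f^r(p)=\max\{q: f(q)\le p\}.
\end{equation}
A reader interested only in the distributivity of $\ell$-pregroups needs Section~\ref{prelim}, Lemma~\ref{key}, claim~(1) of Lemma~\ref{Zholds}, and the proof of Theorem~\ref{pregroups}.

\section{Residuated lattices vs.\ lattice-ordered groups}\label{prelim}

We first collect some elementary facts about the distribution laws.

\begin{proposition}\label{laws}
The following hold in every residuated lattice.
\begin{enumerate}
\item $\PL$ is equivalent to the identity $1\le x\ld(x\wedge y)\vee y\ld(x\wedge y)$, and it implies $\ML$.
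\item $\JL$ is equivalent to the identity $1\le (x\vee y)\ld x\vee(x\vee y)\ld y$.
\item Each of $\PL$ and $\JL$ implies
\begin{equation}\label{pre}
1\le x\ld y\vee y\ld x .
\end{equation}
\item If $\ML$ holds then $(1\vee x)(1\wedge x)=x$, and $xx\le1$ implies $x\le1$. If $\MR$ holds then $(1\wedge x)(1\vee x)=x$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each distribution law one inequality follows from monotonicity, so only the other needs attention.

(1) The identity follows from $\PL$ with $z=x\wedge y$. Conversely, let $s=x\ld(x\wedge y)$ and $t=y\ld(x\wedge y)$, and assume $1\le s\vee t$. For $w=(x\wedge y)\ld z$ we have $xsw\le z$ and $ytw\le z$. Hence $w\le sw\vee tw\le x\ld z\vee y\ld z$, which is $\PL$. For $w=zx\wedge zy$ we have $w\le ws\vee wt\le zxs\vee zyt\le z(x\wedge y)$, which is $\ML$.

(2) The identity follows from $\JL$ with $z=x\vee y$. Conversely, let $s=(x\vee y)\ld x$ and $t=(x\vee y)\ld y$, and assume $1\le s\vee t$. For $w=z\ld(x\vee y)$ we have $zws\le x$ and $zwt\le y$. Hence $w\le ws\vee wt\le z\ld x\vee z\ld y$.

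(3) This follows from (1) and (2) by monotonicity.

(4) We always have $(1\vee x)(1\wedge x)=(1\wedge x)\vee x(1\wedge x)\le x$. Under $\ML$ the same product equals $(1\vee x)\wedge(1\vee x)x\ge x$. It follows that $x\le 1\vee xx$. The last statement is the mirror image of the first.
\end{proof}

The next definition and proposition are non-commutative forms of notions and facts in \cite[Sections 2 and 5]{Jenei}.

\begin{definition}\label{tau}
The \emph{local unit} of $x$ is $\tau(x)=x\ld x$. Thus $xz\le x$ if and only if $z\le\tau(x)$. In particular $1\le\tau(x)$ and $x\tau(x)=x$. For a positive idempotent $e$ let
\[
A_{\tau\ge e}=\{x\in A: xe=x\},\qquad A_e=\{x\in A: ex=x=xe\}.
\]
\end{definition}

\begin{proposition}\label{taufacts}
The following hold in every residuated lattice.
\begin{enumerate}
\item The values of $\tau$ are exactly the positive idempotents.
\item $\tau(x)\wedge\tau(y)\le\tau(x\vee y)$, \ $\tau(y)\le\tau(xy)$, \ and \ $\tau(y)\le\tau(x\ld y)$.
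\item Let $e$ be a positive idempotent. Then $A_{\tau\ge e}$ is a sublattice, and $x\ld y\in A_e$ for all $x,y\in A_{\tau\ge e}$. The set $A_e$ is closed under $\wedge,\vee,\cdot,\ld,/$, and forms a residuated lattice $\mathbf A_e$ with unit $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) From $x\tau(x)\tau(x)=x$ and $1\le\tau(x)$ we get $\tau(x)\tau(x)=\tau(x)$. If $e$ is a positive idempotent then $e\le\tau(e)\le e\tau(e)=e$.

(2) The first two inequalities are immediate. The third follows from $x(x\ld y)\tau(y)\le y\tau(y)=y$.

(3) Since $e\ge1$, the conditions $xe=x$ and $ex=x$ are equivalent to $xe\le x$ and $ex\le x$, and these are preserved by meets and joins. If $xe=x$ and $ye=y$ then $xe(x\ld y)e=x(x\ld y)e\le y$. Hence $e(x\ld y)e\le x\ld y$, that is, $x\ld y\in A_e$. The closure of $A_e$ under $/$ is the mirror image of this, and its closure under products is clear.
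\end{proof}

We can now reduce distributivity to an identity in one variable. The equivalence of (1) and (2) below is known, see \cite{BT,HRT}; we include the short proof.

\begin{theorem}\label{split}
For a residuated lattice $\mathbf A$ which satisfies \eqref{pre} the following are equivalent:
\begin{enumerate}
\item $\mathbf A$ is distributive;
\item $(1\wedge x\ld y)\vee(1\wedge y\ld x)=1$ for all $x,y\in A$;
\item \emph{the unit splits}, that is, $(1\wedge x)\vee(1\wedge x\ld1)=1$ for all $x\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) by \eqref{pre}, and (3) is the case $y=1$ of (2).

Assume (3). Let $1\le p\vee q$ and put $v=1\wedge q\ld1$. Then $v\le pv\vee qv\le p\vee(1\wedge q)$, and hence $1=(1\wedge q)\vee v\le p\vee(1\wedge q)$. Repeating the argument with $1\wedge q$ and $p$ in the roles of $p$ and $q$ gives $1=(1\wedge p)\vee(1\wedge q)$. Applied to \eqref{pre}, this is (2).

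Assume (2). Put $s=1\wedge x\ld y$, $t=1\wedge y\ld x$ and $w=z\wedge(x\vee y)$. Then $ws\le z\wedge(xs\vee ys)\le z\wedge y$, and likewise $wt\le z\wedge x$. Therefore $w=ws\vee wt\le(z\wedge y)\vee(z\wedge x)$.
\end{proof}

To see how local units bear on claim (3), put
\[
x^*=x\ld(1\wedge x)=x\ld1\wedge\tau(x).
\]
Then
\begin{equation}\label{star}
xx^*\le1\wedge x,\qquad 1\wedge x^*=1\wedge x\ld1,\qquad \tau(1\wedge x)\le\tau(x^*),
\end{equation}
where the last inequality is by Proposition~\ref{taufacts}(2). If $\PL$ holds then
\begin{equation}\label{localunit}
\tau(1\wedge x)=1\ld(1\wedge x)\vee x\ld(1\wedge x)=(1\wedge x)\vee x^* .
\end{equation}
In a lattice-ordered group all local units equal $1$, so \eqref{localunit} splits the unit at once. In general \eqref{localunit} splits only the local unit $\tau(1\wedge x)$, which may lie above $1$. Section~\ref{meets} closes this gap.

\section{Three illustrative examples}

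The finite algebras of this section show that certain pairs of distribution laws are too weak. Recall that a finite lattice with a monoid operation is residuated as soon as the product preserves binary joins and the bottom element in each argument.

\begin{example}\label{exMM}
This example is standard. Add a new top element $1$ to the pentagon, let $1$ be the unit, and let the product of any two elements of the pentagon be its bottom element $0$. Multiplication by $z\ne1$ sends $1$ to $z$ and everything else to $0$, so it preserves joins and meets. We obtain a commutative, non-distributive residuated lattice which satisfies $\ML$ and $\MR$.
\end{example}

The other two examples share a pattern. Let $\mathbf C$ be a finite residuated chain in which each of $xy=1$ and $x\ld y=1$ holds only for $x=y=1$, and in which $1$ has a lower cover $b$ and an upper cover $m$. Let $\mathbf 2$ be the Boolean algebra on $\{0,1\}$, and put
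\[
C^-=(2\times C)\setminus\{(0,1)\}.
\]
The unit is the only element of $C^-$ with second coordinate $1$. Hence $C^-$ is closed under $\cdot$, $\ld$ and $\vee$ in $\mathbf 2\times\mathbf C$, and it contains the bottom element. Thus it forms a residuated lattice $\mathbf C^-$, which inherits $\JL$ from the two chains. Its meet is computed coordinatewise, except that the value $(0,1)$ is replaced by $(0,b)$. Therefore $(0,b)$, $(1,b)$, $(1,1)$, $(0,m)$, $(1,m)$ form a pentagon.

\begin{example}\label{exJJ}
Let $\mathbf C$ be the odd Sugihara monoid $b<1<m$, which is idempotent and has $bm=mb=b$. Then $\mathbf C^-$ is a commutative residuated lattice on the pentagon, and it satisfies $\JL$ and $\JR$.
\end{example}

\begin{example}\label{exMJ}
Let $\mathbf C$ be the idempotent chain $\bot<b<1<m$, where $\bot$ is a zero, $bm=b$ and $mb=m$. For $x\ne1$ we have $x\ld y\in\{\bot,m\}$, so the pattern applies. If $z\in C^-$ is not the unit then $z\cdot(0,1)=z\cdot(0,b)$, and no product $zx$ has second coordinate $1$. Hence $\ML$ passes from $\mathbf 2\times\mathbf C$ to $\mathbf C^-$. So $\mathbf C^-$ is a non-distributive residuated lattice which satisfies $\ML$ and $\JL$.
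\end{example}

\section{Constructing an example with infinitely many idempotents -- Nested pentagons}

A non-distributive model of $\PL$ is harder to come by. We shall see in Theorem~\ref{main} that it must contain an infinite ascending chain of positive idempotents.

\begin{definition}\label{Bdef}
Let $B$ consist of the chain
\[
\cdots<a_2<a_1<a_0<t_0<t_1<t_2<\cdots,\qquad t_0=1,
\]
and of further elements $c_n$ $(n\ge1)$, subject only to $a_n<c_n<t_n$. Write $B_n$ for the interval $[a_n,t_n]$; it consists of the elements with index at most $n$. The incomparable pairs are the pairs $\{c_n,y\}$ with $y\in B_{n-1}$. Such a pair has meet $a_n$ and join $t_n$, so $B$ is a lattice.

Assign the \emph{level} $n$ to $a_n$ and $c_n$, and the level $n-1$ to $t_n$. Let $xy=y$ if $y$ has higher level than $x$, and let $xy=x$ otherwise, with the exceptions
\[
t_na_n=c_n,\qquad a_{n-1}c_n=a_n,\qquad c_nc_{n+1}=a_{n+1}\qquad(n\ge1).
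\]
\end{definition}

\begin{theorem}\label{Bthm}
Definition~\ref{Bdef} yields a non-distributive residuated lattice $\mathbf B$ which satisfies $\PL$, $\ML$ and $\JR$.
\end{theorem}

\begin{proof}
The sublattice $B_1$ is a pentagon, and $1$ is clearly a unit.

\emph{Associativity.} The finite partial functions $\mathbb N\to\{+,-\}$ form a monoid, where $gh$ is the extension of $g$ by the values of $h$ outside the domain of $g$. Call $g$ admissible unless its domain has a greatest element $n\ge1$ such that $g(n)=-$ and $g(n-1)$ is undefined. The admissible functions form a submonoid. Send the empty function to $1$, and send an admissible $g$ with greatest argument $n$ to
\[
t_{n+1}\ \text{ if }g(n)=+,\qquad c_n\ \text{ if }g(n)=-\text{ and }g(n-1)=+,\qquad a_n\ \text{ otherwise.}
\]
This map is onto $B$. Let $n$ be the greatest argument of $h$, and compare it with that of $g$. If the latter is at least $n$ then $gh$ has the image of $g$. If it is $n-1$ and $h(n)=-$, then $gh$ has the image $c_n$ or $a_n$, according to the sign $g(n-1)$. In the remaining cases $gh$ has the image of $h$. These are the rules of Definition~\ref{Bdef}, so the product of $B$ is associative.

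\emph{Residuation.} Each multiplication by a fixed element other than $1$ maps some $B_N$ into itself and fixes all elements outside $B_N$. Such a map preserves binary joins if it does so on $B_N$. The cases are as follows.
\begin{itemize}
\item Let $x$ have level $n\ge0$. On $B_{n+1}$, the map $y\mapsto xy$ has a constant value below $x$ on the principal ideal $\{a_{n+1},c_{n+1}\}$, and the value $x$ elsewhere.
\item On $B_0$, the map $x\mapsto xa_0$ is constant.
\item Let $y\in\{a_n,c_n\}$ with $n\ge1$. On $B_n$, the map $x\mapsto xy$ has the value $a_n$ on a principal ideal and the value $c_n$ elsewhere. The ideal is generated by $t_{n-1}$ if $y=a_n$, and by $c_{n-1}$ if $y=c_n$ (by $a_0$ if $y=c_1$).
\item On $B_{n+1}$, the map $x\mapsto xt_{n+1}$ is the closure operator onto the sublattice $\{a_{n+1},c_{n+1},a_n,c_n,t_{n+1}\}$, where $c_n$ is omitted if $n=0$.
\end{itemize}
All these maps preserve binary joins. If $\varphi$ is one of the multiplications and $w\in B$, then the set $\{y:\varphi(y)\le w\}$ is closed under binary joins, contains $a_k$ for all large $k$, and has only finitely many other elements. Hence it has a greatest element, and $\mathbf B$ is residuated.

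\emph{The laws.} We use claim (1) of Proposition~\ref{laws} and the mirror image of claim (2). The identities there are trivial for comparable elements, so consider $c_n$ and $y\in B_{n-1}$. From $c_nc_{n+1}=a_{n+1}\le a_n$ and $ya_n=a_n$ we get
\[
c_n\ld a_n\vee y\ld a_n\ge c_{n+1}\vee a_n=t_{n+1}\ge1 .
\]
This proves $\PL$, and hence $\ML$. From $c_nt_n=c_n$ and $a_{n-1}t_n=a_{n-1}\le y$ we get
\[
c_n/t_n\vee y/t_n\ge c_n\vee a_{n-1}=t_n\ge1 .
\]
This proves $\JR$.
\end{proof}

\section{Splitting the unit -- when a division turns meets into joins}\label{meets}

\emph{Outline of the argument.} We want to show that $b=(1\wedge x)\vee(1\wedge x^*)$ equals $1$. The meet $m$ of the local units of the two joinands stabilizes $b$. Since $m$ is a meet, $\PL$ writes the local unit of $m$ as a join of two elements. We show that both lie below $b$, and this is enough because local units are positive. The only further ingredient is the condition
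\begin{equation}\label{Z}
(1\wedge z)z\le1\quad\text{implies}\quad z\le1 ,
\end{equation}
which fails in $\mathbf B$ at $z=c_1$. Lemma~\ref{key} carries out the argument, and Lemma~\ref{Zholds} supplies \eqref{Z} in three situations.

\begin{lemma}\label{key}
A residuated lattice which satisfies $\PL$ and \eqref{Z} is distributive.
\end{lemma}

\begin{proof}
By Proposition~\ref{laws}(3) and Theorem~\ref{split} it suffices to show that the unit splits. Fix $x$ and put
\[
x_0=x,\qquad x_1=x_0^*,\qquad x_2=x_1^*,\qquad u_k=1\wedge x_k\quad(k=0,1,2).
\]
By \eqref{star} and \eqref{localunit}, for $k=0,1$,
\begin{equation}\label{three}
x_kx_{k+1}\le u_k,\qquad \tau(u_k)\le\tau(x_{k+1}),\qquad \tau(u_k)=u_k\vee x_{k+1}.
\end{equation}
Let
\[
b=u_0\vee u_1,\qquad m=\tau(u_0)\wedge\tau(u_1).
\]
Then $b\le1\le m$, and $bm\le b$ by Proposition~\ref{taufacts}(2). By \eqref{star}, our task is to prove $1\le b$.

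First, $u_2\le b$. Indeed, by \eqref{three},
\[
u_2\le\tau(u_0)u_2=u_0u_2\vee x_1u_2\le u_0\vee x_1x_2\le u_0\vee u_1 .
\]

Second, for $k=1,2$,
\begin{equation}\label{below}
x_k\wedge m\le b .
\end{equation}
Indeed, let $z=x_k\wedge m$. Then $1\wedge z=u_k\le b$, so $(1\wedge z)z\le bm\le b\le1$. By \eqref{Z} we have $z\le1$, and hence $z=u_k\le b$.

Third, for $k=0,1$ let $s_k=\tau(u_k)\ld m$. Then $s_k\le\tau(u_k)s_k\le m\le\tau(u_k)\le\tau(x_{k+1})$. It follows that $u_ks_k\le u_k$ and $x_{k+1}s_k\le x_{k+1}$. Moreover $x_{k+1}s_k\le\tau(u_k)s_k\le m$. Therefore, by \eqref{three} and \eqref{below},
\[
s_k\le\tau(u_k)s_k=u_ks_k\vee x_{k+1}s_k\le u_k\vee(x_{k+1}\wedge m)\le b .
\]

Finally, $\PL$ gives
\[
1\le\tau(m)=\bigl(\tau(u_0)\wedge\tau(u_1)\bigr)\ld m=s_0\vee s_1\le b .\qedhere
\]
\end{proof}

\begin{lemma}\label{Zholds}
Let $\mathbf A$ satisfy $\PL$. Then \eqref{Z} holds in each of the following cases:
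\begin{enumerate}
\item $\mathbf A$ satisfies $\MR$;
\item $\mathbf A$ satisfies $\JL$;
\item $\mathbf A_e$ is distributive for every idempotent $e>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=1\wedge z$ and assume $uz\le1$. Since also $uz\le z$, we have $uz\le u$. Thus, by \eqref{localunit},
\begin{equation}\label{zbelow}
z\le\tau(u)=u\vee z^* .
\end{equation}
Recall from Proposition~\ref{laws}(1) that $\ML$ holds in $\mathbf A$.

(1) By Proposition~\ref{laws}(4), $z=u(1\vee z)=u\vee uz\le1$.

(2) By \eqref{zbelow}, $zz\le zu\vee zz^*\le z$. Hence $z\ld u\le(zz)\ld u$. Using \eqref{zbelow} and $\JL$,
\[
1\le z\ld(u\vee z^*)=z\ld u\vee z\ld(z\ld u)=z\ld u\vee(zz)\ld u=(zz)\ld u .
\]
So $zz\le u\le1$, and $z\le1$ by Proposition~\ref{laws}(4).

(3) Let $e=\tau(u)$. If $e=1$ then \eqref{zbelow} gives $z\le1$. Suppose $e>1$, so that $\mathbf A_e$ is distributive.

We claim that the lattice $A_{\tau\ge e}$ is distributive, too. Let $x,y,v\in A_{\tau\ge e}$. By Proposition~\ref{taufacts}(3), $x\ld y$ and $y\ld x$ belong to $A_e$. Multiplying \eqref{pre} by $e$ gives $e\le x\ld y\vee y\ld x$. Hence $e=s\vee t$, where $s=e\wedge x\ld y$ and $t=e\wedge y\ld x$. For $w=v\wedge(x\vee y)$ we have $ws\le ve\wedge(xs\vee ye)\le v\wedge y$, and likewise $wt\le v\wedge x$. Thus $w=we=ws\vee wt\le(v\wedge y)\vee(v\wedge x)$, and the claim follows.

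By Proposition~\ref{laws}(4), $z=(1\vee z)u$. So Proposition~\ref{taufacts}(2) shows that $u$, $z$ and $z^*=z\ld u$ all lie in $A_{\tau\ge e}$. By the claim and \eqref{zbelow}, $z=u\vee d$, where $d=z\wedge z^*$. Now $dd\le zz^*\le1$, so $d\le1$ by Proposition~\ref{laws}(4). Hence $z\le1$.
\end{proof}

\section{Splitting the unit -- when a division preserves joins}\label{joins}

Without $\PL$ we compute a local unit of $b$ itself, using that $b$ is a join. Throughout this section $\mathbf A$ satisfies $\JL$, an element $x\in A$ is fixed, and
\[
e=1\vee x,\qquad u=1\wedge x,\qquad v=e\ld1=1\wedge x\ld1,\qquad b=u\vee v .
\]
By $\JL$,
\begin{equation}\label{cover}
1\le\tau(e)=e\ld1\vee e\ld x\le v\vee x .
\end{equation}
By Proposition~\ref{laws}(3) and Theorem~\ref{split}, distributivity will follow from $1\le b$.

\begin{lemma}\label{MMJ}
A residuated lattice which satisfies $\ML$, $\MR$ and $\JL$ is distributive.
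\end{lemma}

\begin{proof}
By Proposition~\ref{laws}(4), $eu=x$. Together with \eqref{cover} this gives $e\ge eb\ge x\vee v\ge e$, so $b$ stabilizes $e$. Consequently $b\ld v=(eb)\ld1=v$.

Let $y=b\ld u$. Then $y\le ey=eby\le eu=x$, so $1\wedge y\le u\le b$. By Proposition~\ref{laws}(4),
\[
y=(1\wedge y)(1\vee y)\le b\vee by\le b .
\]
Finally, $\JL$ gives $1\le\tau(b)=b\ld u\vee b\ld v=y\vee v\le b$.
\end{proof}

\begin{lemma}\label{MJJ}
A residuated lattice which satisfies $\ML$, $\JL$ and $\JR$ is distributive.
\end{lemma}

\begin{proof}
\emph{Claim.} If $1\wedge y\le b$ and $1\le b\vee y$, then $(1\wedge y)/b=1\wedge y$.

Let $q=(1\wedge y)/b$. Since $b\le1$, we have $1\wedge y\le q$. Next,
$1\wedge q\le(1\wedge q)(b\vee y)\le qb\vee y\le y$, so $1\wedge q\le1\wedge y\le b$. By Proposition~\ref{laws}(4),
\[
q=(1\vee q)(1\wedge q)\le(1\wedge y)\vee qb=1\wedge y .
\]
This proves the claim.

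By \eqref{cover} the claim applies to $y=x$, and gives $u/b=u$. From $x(v/b)b\le xv\le u$ we obtain $x(v/b)\le u/b\le1$, that is, $v/b\le x\ld1$. By $\JR$,
\begin{equation}\label{lastcover}
1\le b/b=u/b\vee v/b=u\vee v/b .
\end{equation}
In particular $1\le b\vee x\ld1$. So the claim applies to $y=x\ld1$, and gives $v/b=v$. Now \eqref{lastcover} reads $1\le b$.
\end{proof}

\section{Distributivity}

Putting the lemmas and the examples together gives the main theorem.

\begin{theorem}\label{main}
A residuated lattice is distributive in each of the following cases, and in their mirror images:
\begin{enumerate}
\item it satisfies $\PL$ and at least one of $\PR$, $\MR$, $\JL$;
\item it satisfies $\PL$ and has no infinite strictly ascending chain of positive idempotents;
\item it satisfies at least three of $\ML$, $\MR$, $\JL$, $\JR$.
\end{enumerate}
Moreover, a set of distribution laws has a non-distributive model if and only if it is contained in one of the sets
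\begin{equation}\label{weak}
\begin{gathered}
\{\ML,\MR\},\qquad\{\JL,\JR\},\qquad\{\ML,\JL\},\qquad\{\MR,\JR\},\\
\{\PL,\ML,\JR\},\qquad\{\PR,\MR,\JL\}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
(1) $\PR$ implies $\MR$ by the mirror image of Proposition~\ref{laws}(1). So Lemmas~\ref{key} and \ref{Zholds} apply.

(2) Suppose that $\mathbf A=\mathbf A_1$ is not distributive. Choose a maximal positive idempotent $e$ such that $\mathbf A_e$ is not distributive. By Proposition~\ref{taufacts}(3), $\mathbf A_e$ satisfies $\PL$. If $e'>e$ is an idempotent of $\mathbf A_e$, then $A_{e'}\subseteq A_e$, so $(\mathbf A_e)_{e'}=\mathbf A_{e'}$, and this algebra is distributive by the choice of $e$. Lemma~\ref{Zholds}(3) and Lemma~\ref{key}, applied to $\mathbf A_e$, now show that $\mathbf A_e$ is distributive, a contradiction.

(3) This is Lemmas~\ref{MMJ} and \ref{MJJ} and their mirror images.

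Each set in \eqref{weak} has a non-distributive model by Examples~\ref{exMM}--\ref{exMJ}, Theorem~\ref{Bthm}, and their mirror images. Conversely, let $\Sigma$ be a set of distribution laws with a non-distributive model. If $\PL\in\Sigma$ then $\Sigma\subseteq\{\PL,\ML,\JR\}$ by (1), and the case $\PR\in\Sigma$ is symmetric. Otherwise, by (3), $\Sigma$ consists of at most two of $\ML,\MR,\JL,\JR$. Each of these six pairs is contained in a set listed in \eqref{weak}.
\end{proof}

\begin{remark}
The algebra $\mathbf B$, whose positive idempotents are $t_0<t_1<\cdots$, shows that the chain condition in (2) cannot be dropped. Thus $\PL$ entails distributivity in all finite residuated lattices, but not in all residuated lattices.
\end{remark}

We now return to the question from which we started.

\begin{theorem}\label{pregroups}
Every lattice-ordered pregroup is distributive.
\end{theorem}

\begin{proof}
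By Definition~\ref{LP}, $xy\le z$ is equivalent both to $y\le x^rz$ and to $x\le zy^\ell$. So an $\ell$-pregroup is a residuated lattice with $x\ld z=x^rz$ and $z/y=zy^\ell$. The maps $x\mapsto x^r=x\ld1$ and $x\mapsto x^\ell=1/x$ reverse the order. From $xx^r\le1$ we get $x\le x^{r\ell}$, while $x^{r\ell}\le x^{r\ell}x^rx\le x$. Thus $x^{r\ell}=x$, and symmetrically $x^{\ell r}=x$. Hence both maps are dual automorphisms of the lattice, and
\[
(x\wedge y)\ld z=(x^r\vee y^r)z=x\ld z\vee y\ld z .
\]
So $\PL$ holds, and $\PR$ holds by symmetry. Theorem~\ref{main}(1) applies.
\end{proof}

For a chain $\Omega$, let $\mathbf F(\Omega)$ be the $\ell$-pregroup of those order-preserving maps $\Omega\to\Omega$ which have iterated left and right adjoints of all orders. Every distributive $\ell$-pregroup embeds into some $\mathbf F(\Omega)$ by \cite{GH}. The variety of distributive $\ell$-pregroups is generated by $\mathbf F(\mathbb Z)$ and has a decidable equational theory by \cite{GG}. Theorem~\ref{pregroups} extends these results to all $\ell$-pregroups. The complexity bound below comes from counting the points in a diagram in the style of \cite{HM,GG}; for lattice-ordered groups it is due to Galatos and Metcalfe \cite{GM}.

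\begin{corollary}\label{decidable}
Every $\ell$-pregroup embeds into $\mathbf F(\Omega)$ for some chain $\Omega$. The variety of $\ell$-pregroups is generated by $\mathbf F(\mathbb Z)$, and its equational theory is decidable and coNP-complete.
\end{corollary}

\begin{proof}
Only the complexity remains to be proved. By Theorem~\ref{pregroups}, and since $\mathbb Z$ is an $\ell$-pregroup, a lattice equation holds in all $\ell$-pregroups if and only if it holds in all distributive lattices. The latter problem is coNP-hard \cite{HRB}.

For the upper bound we test whether an equation $s=t$ fails in $\mathbf F(\mathbb Z)$. The operations $^\ell$ and $^r$ fix $1$, reverse products and interchange $\wedge$ and $\vee$. So we may assume that they are applied only to variables. Write $f^{(j)}$ for the $j$-fold left adjoint of $f$, where negative $j$ stands for right adjoints. By \eqref{adjoints}, $f^r(p)=f^\ell(p+1)-1$, and therefore
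\[
f^{(2k)}(p)=f(p-k)+k,\qquad
f^{(2k+1)}(p)=q\iff f(q-1-k)+k<p\le f(q-k)+k .
\]
Introduce two integer unknowns, an input and an output, for each occurrence of a subterm. Link them according to composition, minimum, maximum and the identity map. Require that $s$ and $t$ have the same input and different outputs. By the displayed formulas, each occurrence of $f^{(j)}$ imposes linear conditions on one or two pairs $(\alpha,\beta)$ of further unknowns, where $\beta$ stands for $f(\alpha)$. For any two pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ belonging to the same variable, require that $\alpha\le\alpha'$ implies $\beta\le\beta'$.

Every finite order-preserving partial map on $\mathbb Z$ extends to a member of $\mathbf F(\mathbb Z)$. Hence the resulting Boolean combination of linear inequalities has an integer solution if and only if $s=t$ fails in $\mathbf F(\mathbb Z)$. It has polynomial size, and its solvability is in NP \cite{Papadimitriou}.
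\end{proof}

In the commutative case both divisions are written as $\to$, and the six laws reduce to three. A residuated lattice is \emph{semilinear} if it is a subdirect product of chains.

\begin{corollary}\label{commutative}
For a commutative residuated lattice the following are equivalent:
\begin{enumerate}
\item it is semilinear;
\item it satisfies $(x\wedge y)\to z=(x\to z)\vee(y\to z)$;
\item it satisfies $z(x\wedge y)=zx\wedge zy$ and $z\to(x\vee y)=(z\to x)\vee(z\to y)$.
\end{enumerate}
Neither identity in \textup{(3)} suffices alone.
\end{corollary}

\begin{proof}
Chains satisfy (2) and (3). Each of (2) and (3) implies \eqref{pre}, and implies distributivity by Theorem~\ref{main}. By \cite{HRT}, a commutative residuated lattice which satisfies \eqref{pre} and $1\wedge(x\vee y)=(1\wedge x)\vee(1\wedge y)$ is semilinear. Examples~\ref{exMM} and \ref{exJJ} give the last statement.
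\end{proof}

A residuated lattice with a constant $f$ is \emph{involutive} if $f/(x\ld f)=x=(f/x)\ld f$ for all $x$, and it is \emph{odd} if in addition $f=1$. Jenei \cite[Theorem 11.1]{Jenei} proved that every odd involutive commutative residuated chain with finitely many positive idempotents arises from linearly ordered abelian groups by finitely many partial sublex products. Our last corollary replaces the linear order in this theorem by an identity.

\begin{corollary}\label{involutive}
Let $\mathbf A$ be an involutive residuated lattice whose product distributes over meets on both sides. Then $\mathbf A$ is distributive, and if it is commutative then it is semilinear. If it is commutative and odd, and has finitely many positive idempotents, then it is a subdirect product of finite partial sublex products of linearly ordered abelian groups.
\end{corollary}

\begin{proof}
We have $x\ld z=((f/z)x)\ld f$, and $w\mapsto w\ld f$ is a dual automorphism of the lattice. So $\ML$ implies $\PL$, and Theorem~\ref{main}(1) and Corollary~\ref{commutative} give the first two statements. By Proposition~\ref{taufacts}(1), every positive idempotent of a homomorphic image of $\mathbf A$ is the image of a positive idempotent of $\mathbf A$. Hence Jenei's theorem applies to each chain in the subdirect product.
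\end{proof}

\end{document}
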